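\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UNSAT}{\operatorname{UNSAT}}

\title{A short proof of the PCP theorem for the Existential Theory of the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stade's PCP theorem for the existential theory of the reals: for some constant $c<1$, it is $\ER$-hard to distinguish satisfiable instances of ETR-INV from instances in which at most a $c$ fraction of the constraints can be satisfied.

Like the original proof, ours uses Dinur's method of gap amplification. The main obstacle is that the variables must stay in a fixed interval through logarithmically many rounds. We overcome it by encoding an assignment by the values of quadratic polynomials with small coefficients. Five simple tests on this one table replace the original assignment tester, with its additive and multiplicative codes.

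The only results we use without proof are the $\ER$-hardness of exact ETR-INV and the existence of explicit expander graphs. In particular, we prove the random-walk part of gap amplification, which the original proof cites.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and related work}

\paragraph{The class $\ER$ and ETR-INV.}

A decision problem belongs to $\ER$ if it reduces in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. An instance of ETR-INV is a set of constraints $x=1$, $xy=1$ and $x+y=z$, where the variables in a constraint need not be distinct. It is satisfiable if it has a solution with all values in $[\frac12,2]$. Deciding this is $\ER$-complete, by a theorem of Abrahamsen, Adamaszek and Miltzow \cite{AAM}.

\paragraph{Gap problems.}

In the promise problem Gap-MAX-ETR-INV$_c^1$, we must accept the satisfiable instances and reject those in which every assignment in $[\frac12,2]$ satisfies at most a $c$ fraction of the constraints. Stade \cite{Stade} proved that this problem is $\ER$-hard for some $c<1$. Dorfer, Hahn, Kirn, Miltzow and Vogtenhuber \cite{DHKMV} have since used his theorem to obtain $\ER$-hardness of approximation for geometric problems. We know of no other proof of it.

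\paragraph{Gap amplification.}

Dinur \cite{Dinur} proved the classical PCP theorem \cite{AS,ALMSS} by repeatedly doubling the fraction of constraints that must be violated. A round has three steps: (1) arrange the constraints on an expander, using the degree reduction of Papadimitriou and Yannakakis \cite{PY}; (2) compare assignments to large neighborhoods at the two ends of a random walk; (3) encode these assignments so that they can be checked with few queries. Radhakrishnan \cite{Radha,RadhaSudan} showed that walks of random length make the analysis of step (2) independent of the alphabet; see also Jutla \cite{Jutla}.

\paragraph{Proofs with real entries.}

Apart from \cite{Stade}, the closest work is that of Baartse and Meer \cite{BM}, who used Dinur's method to prove a PCP theorem in the Blum--Shub--Smale model. Their step (3) builds on Meer's transparent long proofs \cite{Meer}. These are real analogues of the Hadamard-code verifier of \cite{ALMSS}, which rests on the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. Testing on finite sets of rationals goes back to \cite{GLRSW,RS}. The theorem of Baartse and Meer places no bound on the entries of the proof, so its statement does not directly give a result about ETR-INV.

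\subsection{Our results}

We give a new proof of the main theorem of \cite{Stade}.

\begin{theorem}[Stade]\label{thm:main}
The problem Gap-MAX-ETR-INV$_c^1$ is $\ER$-hard for an absolute constant $c<1$.
\end{theorem}

We work with quadratic equations in four variables, and convert to ETR-INV only once, at the end. Two choices keep the argument short.

\paragraph{Bounds are needed only for completeness.}

We maintain that a yes-instance has a solution in $[-1,1]$, while a no-instance is far from satisfiable over all of $\mathbb{R}$. So no round has to check that a variable is in range.

\paragraph{Polynomials with small coefficients.}

The variables of each round are names for quadratic polynomials in the variables of the previous round. We take the coefficients of these polynomials from a box so small that the polynomials map $[-1,1]^n$ into $[-1,1]$. Linearity testing, on the other hand, needs a box that is much larger than the polynomials whose values we want to read. We get this by multiplying those polynomials by a tiny constant $q$. Decreasing $q$ makes the grid of coefficients finer, but it does not enlarge the box. So the two requirements do not compete, and the same $q$ works in every round.

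\paragraph{Comparison with the original proof.}

The proof in \cite{Stade} cites steps (1) and (2), and obtains step (3) by composition with an assignment tester. The tester rewrites constraints, including the range constraints, into an additive part and a multiplicative part. It encodes an assignment by subset products, and tests these against ``midpoint codes'' over two different groups, using integer bases for the solution spaces. Our Section~\ref{sec:code} replaces all of this. Section~\ref{sec:walk} proves what we need of steps (1) and (2) in a single lemma, and Section~\ref{sec:amplification} combines the two parts. In Section~\ref{sec:gadgets}, a continuity argument gives the conversion to ETR-INV.

Much of the proof is borrowed. The iteration and the arguments of Section~\ref{sec:walk} are a condensed form of those of Dinur and Radhakrishnan. Our five tests are versions of the classical tests of \cite{BLR,ALMSS}, and using such tests for gap amplification over $\mathbb{R}$ is the approach of \cite{BM}. A fixed small scale, ranges expressed by squares, and decoding by differences in a box all appear in \cite{Stade}. Our contribution is the combination of the two choices above, which lets the classical tests preserve a bounded range.

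\section{Dinur's walk on a system of equations}\label{sec:walk}

We use explicit expanders in the following standard form. It follows by taking a fixed power of the expanders in \cite[Section 2]{Dinur}; see also \cite{HLW}.

\begin{theorem}[Expanders]\label{thm:expanders}
There is an integer $D$ such that, for every $n\ge1$, one can construct in time polynomial in $n$ a symmetric stochastic $n\times n$ matrix $H$ whose entries are multiples of $1/D$, and such that $\Vert Hg\Vert_2\le\frac12\Vert g\Vert_2$ whenever the entries of $g$ sum to zero.
\end{theorem}

We fix the following absolute constants:
\[
t=34\cdot10^7,\qquad K=(5D+1)^t,\qquad M=(4K+1)^2,\qquad q=\frac{1}{1000KM^2}.
\]

A \emph{system} $\Phi$ is a list of equations $p_1=0,\dots,p_m=0$, possibly with repetitions. Each $p_u$ is a polynomial of degree at most $2$ in at most four variables, with coefficients in $q\Z\cap[-5,5]$. Since $1/q$ is an integer, all integers in $[-5,5]$ are allowed as coefficients. We write $\UNSAT(\Phi)$ for the least fraction of equations violated by an assignment of \emph{arbitrary} real numbers. A \emph{small solution} is a solution with all values in $[-1,1]$.

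\paragraph{The walk.}

We identify equations with their indices. For each equation $u$, fix a set $X_u$ of exactly four variables that includes those of $p_u$, adding dummy variables if necessary. For a variable $x$, let $E_x=\{u:x\in X_u\}$. Let $H$ be an expander matrix on all $m$ equations, and let $H_x$ be an expander matrix on $E_x$, extended by zeros to an $m\times m$ matrix. All our walks have the transition matrix
\[
P=\frac12H+\frac18\sum_xH_x.
\]
This matrix is symmetric and stochastic. Its entries are multiples of $1/(8D)$, and each row has at most $5D$ nonzero entries. The matrix $\frac14\sum_xH_x$ is also symmetric and stochastic, so it has norm $1$. Hence
\begin{equation}\label{eq:mixing}
\Vert Pg\Vert_2\le\tfrac34\Vert g\Vert_2\quad\text{whenever the entries of $g$ sum to zero.}
\end{equation}

To sample a \emph{test pair} $(v,w)$, take a walk $u_1,\dots,u_{3t}$ with $u_1$ uniform, choose $i,j\in\{1,\dots,3t\}$ independently and uniformly, and set $(v,w)=(u_i,u_j)$. Each of $v$ and $w$ is uniformly distributed.

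\paragraph{Local solutions.}

Let $N_v$ be the set of equations reachable from $v$ in at most $t$ steps, and let $Y_v=\bigcup_{u\in N_v}X_u$. Then $|N_v|\le K$ and $|Y_v|\le4K$. A \emph{local solution} at $v$ is a real assignment to $Y_v$ that satisfies every equation in $N_v$.

A \emph{labeling} gives a local solution $A_v$ to some of the equations $v$, and leaves the others unlabeled. We say that $v$ and $w$ \emph{agree} if both are labeled and $A_v=A_w$ on $Y_v\cap Y_w$. Otherwise they \emph{clash}.

\begin{lemma}[Steps (1) and (2)]\label{lem:walk}
For every labeling, a test pair clashes with probability at least
\[
\frac1{7290}\min\left(\frac{t}{17}\UNSAT(\Phi),\,1\right).
\]
\end{lemma}

\begin{proof}
An \emph{observer} of $u$ is the endpoint of a walk from $u$ whose length is uniform in $\{0,\dots,t-1\}$. A \emph{step} is a pair $(u,u')$ with $P(u,u')>0$. Call it \emph{bad} if independent observers of $u$ and $u'$ clash with probability at least $\frac13$. This condition is symmetric in $u$ and $u'$. Let
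\[
\beta=\frac1m\sum_{(u,u')\text{ bad}}P(u,u')
\]
be the probability that a random step is bad. We first show that $\UNSAT(\Phi)\le17\beta$, and then that a test pair clashes with probability at least $\min(t\beta,1)/7290$.

\medskip\noindent\emph{Few bad steps give a good assignment.}
A labeled observer $v$ of $u$ \emph{reports} the restriction of $A_v$ to $X_u$. Let $\sigma_u$ be the assignment to $X_u$ that is reported with probability greater than $\frac12$. If there is none, choose $\sigma_u$ arbitrarily. We claim that
\begin{equation}\label{eq:good}
\text{if a step $(u,u')$ is not bad, then $p_u(\sigma_u)=0$, and $\sigma_u=\sigma_{u'}$ on $X_u\cap X_{u'}$.}
\end{equation}
Indeed, let $v$ and $w$ be independent observers of $u$ and $u'$. They agree with probability greater than $\frac23$, and we always have $u,u'\in N_v\cap N_w$. By averaging, some fixed value $w_0$ of $w$ agrees with $v$ with probability greater than $\frac23$. So $\sigma_u$ is the restriction of $A_{w_0}$ to $X_u$. It therefore satisfies equation $u$, and $v$ reports it with probability greater than $\frac23$. Symmetrically, $w$ reports $\sigma_{u'}$ with probability greater than $\frac23$. With positive probability, both reports are made and $v$ agrees with $w$. This proves \eqref{eq:good}.

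For each variable $x$, let $\sigma(x)$ be a most frequent value of $\sigma_u(x)$ over $u\in E_x$, and let $n_x$ be the number of $u\in E_x$ with $\sigma_u(x)\ne\sigma(x)$. Partition $E_x$ into classes according to the value of $\sigma_u(x)$. Every class $U$ has $|U|\le|E_x|-n_x$, so expansion gives
\[
\sum_{u\in U,\ u'\notin U}H_x(u,u')=\mathbf{1}_U^T(I-H_x)\mathbf{1}_U\ge\frac{|U|}2\left(1-\frac{|U|}{|E_x|}\right)\ge\frac{|U|}{|E_x|}\cdot\frac{n_x}2.
\]
By \eqref{eq:good}, only bad steps contribute to the left side. Summing over all $U$ and $x$, and using $\sum_xH_x\le8P$ entrywise, we get $\sum_xn_x\le16\beta m$.

So $\sigma$ extends $\sigma_u$ for all but at most $16\beta m$ equations $u$. If $p_u(\sigma_u)\ne0$, then every step from $u$ is bad, and this happens for at most $\beta m$ equations. Hence $\sigma$ violates at most $17\beta m$ equations.

\medskip\noindent\emph{Bad steps cause clashes.}
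We may assume $\beta>0$. Sample a test pair. For $t\le k<2t$, let $F_k$ be the event that
\[
(u_k,u_{k+1})\text{ is bad},\qquad k-t<i\le k<j\le k+t,\qquad\text{and}\qquad u_i,u_j\text{ clash}.
\]
The first two conditions are independent, with probabilities $\beta$ and $\frac19$. Given the second condition and the values of $u_k$ and $u_{k+1}$, the equations $u_i$ and $u_j$ are independent observers of $u_k$ and $u_{k+1}$, because $P$ is symmetric. So $\Pr[F_k]\ge\beta/27$. The number $Z$ of events $F_k$ that occur therefore has $\E Z\ge t\beta/27$.

Let $g(u)$ be the probability that a step from $u$ is bad. The function $g$ has mean $\beta$, and it has variance at most $\beta$ since $0\le g\le1$. For $k<k'$, the probability that both $(u_k,u_{k+1})$ and $(u_{k'},u_{k'+1})$ are bad is
\[
\frac1m\,g^TP^{k'-k-1}g\le\beta^2+\left(\tfrac34\right)^{k'-k-1}\beta,
\]
by \eqref{eq:mixing} applied to $g-\beta\mathbf{1}$. So $\E Z^2\le t\beta+t^2\beta^2+8t\beta$. By the Cauchy--Schwarz inequality,
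\[
\Pr[v,w\text{ clash}]\ge\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{t\beta}{729(9+t\beta)}\ge\frac{\min(t\beta,1)}{7290}.\qedhere
\]
\end{proof}

\section{Inapproximability of quadratic systems}\label{sec:amplification}

The next lemma expresses agreement of a test pair by a new system. We prove it in Section~\ref{sec:code}. The size constant $C$ depends on $t$, but the factor $1000$ does not.

\begin{lemma}[Step (3)]\label{lem:tester}
There are a constant $C$ and a polynomial-time algorithm that turns a system $\Phi$ with $m$ equations into a system $\Phi'$ with $Cm$ equations, such that:
\begin{itemize}
\item (Completeness) if $\Phi$ has a small solution, then so does $\Phi'$;
\item (Soundness) if a real assignment violates an $\eta$ fraction of $\Phi'$, then $\Phi$ has a labeling for which a test pair clashes with probability at most $1000\eta$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:quadratic}
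It is $\ER$-hard to distinguish systems that have a small solution from systems $\Phi$ with $\UNSAT(\Phi)\ge10^{-7}$.
\end{theorem}

\begin{proof}
Take an instance of ETR-INV and substitute $x=2y$ for each variable. The constraints become $2y=1$, $4yy'=1$ and $y+y'=y''$. For each $y$, add a new variable $z$ and the equation
\[
(4y-1)(1-y)=z^2.
\]
This equation has a real solution $z$ exactly when $y\in[\frac14,1]$, and then $|z|\le\frac34$. We obtain a system, with $m$ equations say. If the instance is satisfiable, the system has a small solution. Otherwise it has no real solution, so its $\UNSAT$ value is at least $1/m$.

Since $t/17=2\cdot10^7$, Lemmas~\ref{lem:walk} and~\ref{lem:tester} show that every system $\Phi$ has
\[
\UNSAT(\Phi')\ge\frac{\min\left(2\cdot10^7\cdot\UNSAT(\Phi),\,1\right)}{1000\cdot7290}\ge\min\left(2\UNSAT(\Phi),\,10^{-7}\right).
\]
Apply the map $\Phi\mapsto\Phi'$ a total of $\lceil\log_2m\rceil$ times. This preserves the existence of a small solution, and raises an $\UNSAT$ value of at least $1/m$ to at least $10^{-7}$. No system along the way has more than $C^{\lceil\log_2m\rceil}m=m^{\mathcal{O}(1)}$ equations, so the reduction takes polynomial time.
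\end{proof}

\section{The small-polynomial code}\label{sec:code}

We now prove Lemma~\ref{lem:tester}. Throughout this section, $\epsilon=\frac1{100}$.

\paragraph{Boxes and shifts.}

Let $\Lambda_v(\rho)$ be the set of polynomials of degree at most $2$ in the variables $Y_v$ whose coefficients all lie in $q^2\Z\cap[-\rho,\rho]$. There are at most $M$ monomials of degree at most $2$ in $Y_v$. Define the \emph{box} $B_v$ and the set of \emph{shifts} $S_v\subseteq B_v$ by
\[
B_v=\Lambda_v\left(\tfrac1{2M}\right),\qquad S_v=\Lambda_v(5Kq).
\]
Let $a$ be uniform in $B_v$. Its coefficients are independent, and each is uniform on at least $1/(2Mq^2)$ consecutive multiples of $q^2$. Adding a shift moves each coefficient by at most $5K/q$ places. So for every $s\in S_v$, the total variation distance between $a+s$ and $a$ satisfies
\begin{equation}\label{eq:shift}
d_{\mathrm{TV}}(a+s,a)\le M\cdot\frac{5K}{q}\cdot2Mq^2=\epsilon.
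\end{equation}

The system $\Phi'$ has a variable $[p]$ for every polynomial $p\in\bigcup_v\Lambda_v(1/M)$. This includes all sums of two elements of the same box. The intended value of $[p]$ is the value of $p$ at a solution of $\Phi$. We read the value of a shift $s$ through the differences
\[
\Delta_a(s)=[a+s]-[a].
\]

\paragraph{The tests.}

A \emph{random sum} from a finite list of polynomials is $q$ times the sum of a uniformly random sublist. Sample a test pair $(v,w)$, and then choose independently:
\begin{itemize}
\item uniform elements $a,b\in B_v$ and $a'\in B_w$;
\item random sums $\ell$ and $\ell'$ from $Y_v$, and a random sum $h$ from $Y_v\cap Y_w$;
\item a random sum $r$ from $(p_u)_{u\in N_v}$.
\end{itemize}
The polynomials $q$ (a constant), $\ell$, $\ell'$, $\ell\ell'$ and $r$ all lie in $S_v$, and $h$ lies in $S_v\cap S_w$. Now choose one of the following five equations uniformly:
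\begin{align}
[a]+[b]&=[a+b],\tag{T1}\\
\Delta_a(q)&=q,\tag{T2}\\
\Delta_a(\ell)\,\Delta_a(\ell')&=\Delta_a(\ell\ell'),\tag{T3}\\
\Delta_a(r)&=0,\tag{T4}\\
\Delta_a(h)&=\Delta_{a'}(h).\tag{T5}
\end{align}
Each has degree at most $2$ and involves at most four variables. Apart from the constant term of (T2), all coefficients are integers in $[-2,2]$, even when some variables coincide. So these equations are allowed in a system.

After the start $u_1$ of the walk is chosen, the procedure makes a bounded number of uniform choices, each among a bounded number of options. One uniform integer in $\{1,\dots,C\}$ can simulate all of them exactly, for a suitable constant $C$. Let $\Phi'$ list the equation produced by each of the $Cm$ outcomes. This list can be computed in polynomial time, and the fraction of it that an assignment violates is the probability that the chosen test fails.

\paragraph{Completeness.}

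Let $A$ be a small solution of $\Phi$, with the dummy variables set to $0$, and put $[p]=p(A)$. Then $\Delta_a(s)=s(A)$, so all five tests hold. Each $p$ has at most $M$ terms, with coefficients of absolute value at most $1/M$. So $|p(A)|\le1$, and we have a small solution of $\Phi'$.

\paragraph{Soundness.}

Fix a real assignment that violates an $\eta$ fraction of $\Phi'$. For the analysis, put $[p]=0$ for every polynomial $p$ that does not name a variable. Call $v$ \emph{reliable} if, conditioned on $v$, each of (T1)--(T4) fails with probability at most $\epsilon$.

We use the random subsum principle: if a real linear functional is nonzero on some member of a list, then it is nonzero on a random sum from the list with probability at least $\frac12$. (Fix the choices for all other members. The two remaining outcomes give different values.) Applying this twice, a bilinear form that is nonzero on some pair of members is nonzero on two independent random sums with probability at least $\frac14$.

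\begin{lemma}\label{lem:decode}
If $v$ is reliable, then there is a local solution $A_v$ at $v$ such that, for every $s\in S_v$,
\[
\Pr_{a\in B_v}\big[\Delta_a(s)\ne s(A_v)\big]\le4\epsilon.
\]
\end{lemma}

\begin{proof}
Let $s\in S_v$. By (T1) and \eqref{eq:shift}, each of the two equalities in
\[
[a+s]+[b]=[a+b+s]=[a]+[b+s]
\]
fails with probability at most $2\epsilon$. When both hold, $\Delta_a(s)=\Delta_b(s)$. Fixing a suitable $b$, we get a real number $L(s)$ such that
\begin{equation}\label{eq:L}
\Pr_a\big[\Delta_a(s)\ne L(s)\big]\le4\epsilon.
\end{equation}

Suppose that $s$, $s'$ and $s+s'$ lie in $S_v$. For every $a$ we have
\[
\Delta_a(s+s')=\Delta_a(s)+\Delta_{a+s}(s').
\]
By \eqref{eq:L} and \eqref{eq:shift}, these three terms equal $L(s+s')$, $L(s)$ and $L(s')$, except with probability at most $4\epsilon+4\epsilon+5\epsilon<1$. So $L(s+s')=L(s)+L(s')$. In particular, $L(0)=0$ and $L(-s)=-L(s)$. Every shift can be reached from $0$, without leaving $S_v$, by repeatedly adding $\pm q^2\mu$ for monomials $\mu$. Hence $L$ is the restriction to $S_v$ of the real linear functional that sends each monomial $\mu$ of degree at most $2$ in $Y_v$ to $L(q^2\mu)/q^2$. We call this functional $L$ too.

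We now combine \eqref{eq:L} with the next three tests, using that $a$ is independent of $\ell$, $\ell'$ and $r$.
\begin{itemize}
\item By (T2), $L(q)=q$, since $5\epsilon<1$. So $L(1)=1$.
\item By (T3), the bilinear form $L(\ell)L(\ell')-L(\ell\ell')$ is nonzero with probability at most $13\epsilon<\frac14$. So $L(xy)=L(x)L(y)$ for all $x,y\in Y_v$.
\item By (T4), $L(r)$ is nonzero with probability at most $5\epsilon<\frac12$. So $L(p_u)=0$ for all $u\in N_v$.
\end{itemize}
Define $A_v(x)=L(x)$ for $x\in Y_v$. The first two points say that $L$ is evaluation at $A_v$. The third then says that $A_v$ is a local solution, and \eqref{eq:L} is the required bound.
\end{proof}

Label each reliable $v$ by $A_v$, and leave the other equations unlabeled. Let $\gamma_1$ be the fraction of equations that are not reliable. Let $\gamma_2$ be the probability that both members of a test pair are reliable and yet clash. A test pair then clashes with probability at most $2\gamma_1+\gamma_2$.

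If $v$ is not reliable, one of (T1)--(T4) fails with probability greater than $\epsilon$. If $v$ and $w$ are reliable and clash, then $h(A_v)\ne h(A_w)$ with probability at least $\frac12$. In that case Lemma~\ref{lem:decode} shows that (T5) fails with probability at least $\frac12-8\epsilon>\epsilon$. So $\eta\ge\frac\epsilon5(\gamma_1+\gamma_2)$, which gives $2\gamma_1+\gamma_2\le1000\eta$. This proves Lemma~\ref{lem:tester}. \qed

\section{Converting equations to ETR-INV}\label{sec:gadgets}

It remains to replace each equation by a bounded number of ETR-INV constraints. As in \cite{AAM,Stade}, we compute with values near $1$ and obtain products from inverses. In this section, a solution of an ETR-INV instance always has its values in $[\frac12,2]$.

\begin{lemma}\label{lem:gadget}
There are constants $\theta\in(0,\frac12]$ and $R$ with the following property. For each polynomial $p(y_1,\dots,y_k)$ allowed in a system, where $k\le4$, there is an ETR-INV instance $G_p$ on $x_1,\dots,x_k$ and auxiliary variables such that:
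\begin{itemize}
\item $G_p$ has at most $R$ constraints, each involving an auxiliary variable;
\item if $y\in[-1,1]^k$ and $p(y)=0$, then the values $x_i=1+\theta y_i$ extend to a solution of $G_p$;
\item in every solution of $G_p$, the numbers $y_i=(x_i-1)/\theta$ satisfy $p(y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We can force auxiliary variables to equal $1$, $\frac12$, $\frac32$ and $\frac34$, using a constraint $x=1$ and the relations $\frac12+\frac12=1$, $1+\frac12=\frac32$ and $\frac34+\frac34=\frac32$. We write these constants in place of the variables that hold them.

Say that a variable with value $1+y$ \emph{stores} $y$. Thus the constant $1$ stores $0$. The constraints
\[
x+\tfrac12=\alpha_1,\qquad\alpha_2+\tfrac34=\alpha_1,\qquad\alpha_2+x'=\alpha_3,\qquad z+\tfrac34=\alpha_3
\]
force $z=x+x'-1$, so $z$ stores the sum of the numbers stored by $x$ and $x'$. Conversely, if this relation holds and $x,x',z$ are near $1$, then the constraints are satisfied by values $\alpha_1,\alpha_2,\alpha_3$ near $\frac32,\frac34,\frac74$, which are in range. By putting a fresh output variable in place of $z$, of $x$, or of both $x$ and $x'$, we can add, subtract or halve stored numbers. The constraint $xz=1$, with $z$ fresh, applies the map
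\[
\iota(y)=\frac1{1+y}-1
\]
to a stored number. For each of these four operations, every solution stores the correct output, and a solution exists whenever the operands are close enough to $0$.

The identities
\[
y^2=-\iota\left(\frac{\iota(y)+\iota(-y)}2\right),\qquad yy'=\frac{(y+y')^2-y^2-y'^2}2
\]
hold whenever their right sides are defined. So every quadratic form with integer coefficients is computed from its inputs and $0$ by a finite sequence of the four operations. Each operation is continuous near $0$ and returns $0$ when its operands are $0$. Hence, if the inputs are close enough to $0$, then so are all intermediate results, and all the constraints can be satisfied.

Apply this to the integer quadratic form $\hat p(y_0,y)=q^{-1}y_0^2\,p(y/y_0)$. Up to renaming variables, there are only finitely many allowed polynomials $p$. So there is a single $\theta=2^{-j}$, with $j\ge1$, such that inputs in $[-\theta,\theta]$ are close enough to $0$ for all of them.

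We also need a variable $x_0$ that stores $\theta$. The constant $\frac32$ stores $2^{-1}$. If $x$ stores $2^{-i}$ with $i\ge1$, then the constraints $x'+x'=x$ and $x'+\frac12=x''$ force $x''$ to store $2^{-i-1}$, with $x'$ and $x''$ in range. Repeating this $j-1$ times gives $x_0$.

Let $G_p$ construct $x_0$, compute $\hat p$ on the numbers stored by $x_0,x_1,\dots,x_k$, and require the output variable to equal $1$. The claims follow because $\hat p(\theta,\theta y)=q^{-1}\theta^2p(y)$. We take $R$ to be the largest size of the finitely many instances $G_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce from the problem in Theorem~\ref{thm:quadratic}. Given a system $\Phi$ with $m$ equations, create one ETR-INV variable $x$ for each variable $y$ of $\Phi$. Replace each equation $p_u=0$ by a copy of $G_{p_u}$ with its own auxiliary variables. This takes polynomial time and gives at most $Rm$ constraints. No two copies share a constraint, so the result is a set of constraints even if $\Phi$ has repeated equations.

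If $\Phi$ has a small solution, then the new instance is satisfiable. Suppose instead that $\UNSAT(\Phi)\ge10^{-7}$, and take any assignment in $[\frac12,2]$. The real numbers $y=(x-1)/\theta$ violate at least $10^{-7}m$ equations of $\Phi$, and each of the corresponding copies contains a violated constraint. So the theorem holds with $c=1-10^{-7}/R$.
\end{proof}

\end{document}
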